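\documentclass[a4paper, leqno, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ZZ}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Principal Parts and Equivariant Deformations of Weakly
Ramified Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a weakly ramified action of a finite $p$-group on a smooth
projective curve in characteristic $p$, a theorem of K\"ock and
Kontogeorgis gives the dimension of the coinvariants of the space of
holomorphic quadratic differentials, and hence of the space of
equivariant first-order deformations. We give a short elementary
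proof. Duality reduces the problem to finding the invariant principal
parts at each ramified point, and these can be read off from the
binomial theorem because a Vandermonde determinant is a unit. The
argument is the same for all $p$ and applies to polydifferentials of
any order at least two.
\end{abstract}

\section{Introduction}

Consider a finite group $G$ of automorphisms of a smooth projective
curve $X$ of genus $g_X\ge 2$ over an algebraically closed field $k$.
By a theorem of Bertin and M\'ezard \cite{BM}, the first-order
deformations of the pair $(G,X)$ are classified by the equivariant
cohomology group $H^1(G,\cT_X)$ of the tangent sheaf. Kontogeorgis
\cite{Ko1} showed that this space has the same dimension as the space
of coinvariants $H^0(X,\Omega_X^{\otimes 2})_G$. Write $g_Y$ for the
genus of $Y=X/G$, and choose one point $P_1,\dots,P_r$ of $X$ above
each branch point. For tame actions the dimension is the classical
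number $3g_Y-3+r$.

Suppose from now on that $k$ has characteristic $p>0$ and that $G$ is
a $p$-group. K\"ock and Kontogeorgis \cite[Theorem~3.1]{KK} proved
that, for weakly ramified actions,
\[
\dim_k H^0(X,\Omega_X^{\otimes 2})_G
=3g_Y-3+\sum_{j=1}^r\log_p|G(P_j)|+
\begin{cases}2r&\textrm{if }p>3\\ r&\textrm{if }p=2\textrm{ or }3,
\end{cases}
\]
where $G(P_j)$ is the stabilizer of $P_j$. They embed
$H^0(X,\Omega_X^{\otimes 2})$ in a $k[G]$-module which is free by a
theorem of K\"ock \cite{Koeck}. This leaves them with the group
homology of certain three-dimensional representations. They compute
it with a spectral sequence for $p>3$ and $p=3$, and with a matrix
calculation and a structure theorem for weakly ramified local
extensions for $p=2$.

As they point out, the formula also follows from earlier work of
Cornelissen and Kato \cite{CK}, which covers more general groups and
also determines the deformation ring. That route puts the local
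action into the normal form $t\mapsto t/(1-at)$, splits off a
three-dimensional summand from the module of vector fields, and
computes the group cohomology of the summands. For $p\ge5$,
Kontogeorgis \cite{Ko2} recovers the local dimensions from the
Lyndon--Hochschild--Serre spectral sequence.

Our aim is a proof that needs no projectivity theorem, no normal form
and no calculation with cocycles or resolutions. It does not even use
that the stabilizers are abelian. Its only inputs are the textbook
facts (A)--(C) below.

The proof is given in Section~\ref{weak} and has two steps. The first,
Proposition~\ref{global}, expresses the dimension in terms of
invariant principal parts. It is an elementary form of the known
local-global exact sequence, see Remark~\ref{localglobal}. The
simplification lies in the second, Lemma~\ref{local}. If $u$ has a
simple pole at $P$, then weak ramification says that the conjugates of
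$u$ under $G(P)$ differ by units. A Vandermonde argument therefore
allows us to treat $\sigma(u)-u$ as an indeterminate, and the binomial
theorem produces a basis of the invariant principal parts. The primes
$2$ and $3$ become exceptional only in the final count, because for
them $p-1$ is a digit of the number $2$ in base $p$. The same two
steps give a formula for polydifferentials, see Corollary~\ref{poly}.

The paper \cite{KK} contains a second dimension formula, for cyclic
$G$. K\"ock and Tait \cite{KT} have already found a short proof of it,
which we recall in Section~\ref{appendix}. We do not discuss the
results of \cite{KK} on $p$-rank representations, on which neither
formula depends.

\medskip

{\bf Notations.} The curve $X$ is connected, and $\pi:X\to Y$ is the
quotient map. The function fields of $X$ and $Y$ are $L$ and $F=L^G$.
For $P\in X$ we write $v_P$ for the valuation at $P$ and $e(P)=|G(P)|$
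for the ramification index. For $n\in\ZZ$ we put
$\m_P^n=\{f\in L: v_P(f)\ge n\}$, and likewise on $Y$. We call the
elements of $L/\m_P^n$ principal parts and define
\[
h_P(n):=\dim_k\,\mathrm{coker}\left(F\to (L/\m_P^n)^{G(P)}\right).
\]
In a sum over $Q\in Y$, the letter $P$ stands for a chosen point above
$Q$. If $t$ is a local parameter at $P$, then $v_P(\sigma(t)-t)\ge2$
for all $\sigma\in G(P)$, since $G$ is a $p$-group. Hence $\pi$ is
{\em weakly ramified}, i.e.\ all second ramification groups are
trivial, if and only if
\begin{equation}\label{weakdef}
v_P(\sigma(t)-t)=2\qquad\textrm{for all }P\in X\textrm{ and all }
\sigma\in G(P)\setminus\{1\}.
\end{equation}
We use the following standard results.
\begin{itemize}
\item[(A)] {\em Riemann--Roch and Serre duality}
\cite[Chapter~II]{SerreAG}. Let $D=\sum n_P[P]$ be a divisor of
positive degree on $X$. The diagonal map
$L\to\bigoplus_{P\in X}L/\m_P^{n_P}$ is injective, and its cokernel
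$H^1(X,\cO_X(-D))$ has dimension $g_X-1+\deg D$. The pairing
$((f_P),\eta)\mapsto\sum_P\mathrm{res}_P(f_P\eta)$ identifies this
cokernel with the dual of $H^0(X,\Omega_X(D))$. This holds in any
genus, and in particular also on $Y$.
\item[(B)] {\em Additive Hilbert 90} \cite[Chapter~X, \S1]{SerreLF}.
We have $H^1(G,L)=0$.
\item[(C)] {\em The formulas of Hurwitz and Hilbert}
\cite[Theorems~3.4.6 and~3.8.7]{Sti}. Let $K_Y=\sum\kappa_Q[Q]$ be the
divisor of a non-zero meromorphic differential $\omega$ on $Y$. Then
$\pi^*\omega$ has the divisor $K_X=\pi^*K_Y+R$, where $R=\sum d(P)[P]$
and $d(P)=\sum_{1\ne\sigma\in G(P)}v_P(\sigma(t)-t)$.
\end{itemize}
Since $\pi^*\omega$ is $G$-invariant, multiplication by it is an
isomorphism of $G$-sheaves $\cO_X(K_X)\cong\Omega_X$.

\section{The Weakly Ramified Case}\label{weak}

Condition~(\ref{weakdef}) is in force throughout this section. We
deduce the theorem from Proposition~\ref{global} and
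Lemma~\ref{local}, and then prove these two statements.

\begin{theorem}[{\cite[Theorem~3.1]{KK}}]\label{main}
If $\pi$ is weakly ramified, then
\[
\dim_k H^0(X,\Omega_X^{\otimes 2})_G
=3g_Y-3+\sum_{j=1}^r\log_p|G(P_j)|+
\begin{cases}2r&\textrm{if }p>3\\ r&\textrm{if }p=2\textrm{ or }3.
\end{cases}
\]
\end{theorem}

\begin{proof}
The divisor $K_X$ has degree $2g_X-2>0$. By (C) and~(\ref{weakdef}),
its coefficient at a point $P$ above $Q$ is
$n_P=e(P)\kappa_Q+2e(P)-2$. As $\sum\kappa_Q=2g_Y-2$,
Proposition~\ref{global} below, applied to $D=K_X$, gives
\[
\dim_k H^0(X,\Omega_X^{\otimes 2})_G=3g_Y-3+\sum_{Q\in Y}
\left(\left\lceil 2-\frac{2}{e(P)}\right\rceil+h_P(n_P)\right).
\]
Let $e(P)=p^s$. We have $-n_P\equiv2$ modulo $p^s$. By
Lemma~\ref{local} below, $h_P(n_P)$ therefore counts those of the
lowest $s$ digits of $2$ in base $p$ that are not $p-1$. For $s=0$ the
summand at $Q$ is zero. For $s\ge1$ it is the last entry in the
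appropriate row of the following table.
\[
\begin{array}{l|c|c|c|c}
&\textrm{digits, lowest first}&h_P(n_P)&\lceil 2-2/p^s\rceil&
\textrm{sum}\\ \hline
p>3&2,0,\dots,0&s&2&s+2\\
p=3&2,0,\dots,0&s-1&2&s+1\\
p=2,\ s\ge2&0,1,0,\dots,0&s-1&2&s+1\\
p=2,\ s=1&0&1&1&s+1
\end{array}
\]
Summing over the $r$ branch points proves the theorem.
\end{proof}

\begin{prop}\label{global}
For every $G$-invariant divisor $D=\sum n_P[P]$ of positive degree on
$X$,
\[
\dim_k H^0(X,\Omega_X(D))_G=g_Y-1+\sum_{Q\in Y}
\left(\left\lceil\frac{n_P}{e(P)}\right\rceil+h_P(n_P)\right).
\]
\end{prop}

\begin{proof}
Put $V=H^0(X,\Omega_X(D))$ and $M=\bigoplus_{P\in X}L/\m_P^{n_P}$. The
residue pairing is $G$-invariant, so (A) yields an exact sequence of
$k[G]$-modules
\[
0\to L\to M\to V^*\to 0 .
\]
By (B) it stays exact on taking invariants. Hence
$(V_G)^*=(V^*)^G\cong M^G/F$. Since $G$ acts transitively on each
fiber of $\pi$, we have
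\[
M^G\cong\bigoplus_{Q\in Y}(L/\m_P^{n_P})^{G(P)}\ \supseteq\
N:=\bigoplus_{Q\in Y}F/(F\cap\m_P^{n_P})\ \supseteq\ F,
\]
and $\dim_k M^G/N=\sum_Q h_P(n_P)$ by definition. Moreover
$F\cap\m_P^{n_P}=\m_Q^{\lceil n_P/e(P)\rceil}$, and the divisor
$E=\sum_Q\lceil n_P/e(P)\rceil[Q]$ has degree at least
$\deg(D)/|G|>0$. Applying (A) on $Y$ gives
$\dim_k N/F=g_Y-1+\deg E$. Now add the two dimensions.
\end{proof}

\begin{rem}\label{localglobal}
This proof does not use~(\ref{weakdef}). For $D=K_X$, the spaces $N/F$
and $M^G/N$ correspond to the outer terms of the sequence
\[
0\to H^1(Y,\pi_*^G\cT_X)\to H^1(G,\cT_X)\to
\bigoplus_{j=1}^rH^1(G(P_j),\hat\cT_{X,P_j})\to0,
\]
which is derived in \cite{BM} and \cite{CK} from a spectral sequence
of Grothendieck.
\end{rem}

\begin{lemma}\label{local}
Let $P\in X$, $n\in\ZZ$ and $q=e(P)=p^s$. Write
\[
-n\equiv\nu_0+\nu_1p+\dots+\nu_{s-1}p^{s-1}\pmod q,\qquad
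0\le\nu_l\le p-1 .
\]
Then $h_P(n)$ is the number of $l\in\{0,\dots,s-1\}$ with
$\nu_l\ne p-1$.
\end{lemma}

\begin{proof}
Let $t$ be any local parameter at $P$ and put $u=1/t$. Let $x\in F$
have a simple pole at $\pi(P)$, so that $v_P(x)=-q$. For $m\in\ZZ$
define
\[
f_m:=x^au^{\bar m},\qquad\textrm{where } m=aq+\bar m
\textrm{ and } 0\le\bar m<q .
\]
Then $v_P(f_m)=-m$. So the $f_m$ with $m>-n$ form a $k$-basis of
$L/\m_P^n$. Those with $q\mid m$ are the powers of $x$ in this basis,
and they span the image of $F$.

For $\sigma\in G(P)$ put $z_\sigma=\sigma(u)-u$. If $\sigma\ne\tau$,
then
\[
z_\sigma-z_\tau=\frac{\tau(t)-\sigma(t)}{\sigma(t)\,\tau(t)}
\]
is a unit of $\cO_{X,P}$, by~(\ref{weakdef}) applied to
$\sigma^{-1}\tau$. As $z_1=0$, every $z_\sigma$ lies in $\cO_{X,P}$.
The $q\times q$ Vandermonde matrix
$(z_\sigma^{\,j})_{\sigma\in G(P),\,0\le j<q}$ is therefore invertible
over $\cO_{X,P}$.

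Let $f=\sum_{m>-n}c_mf_m$ be a finite sum with $c_m\in k$. Expanding
$\sigma(f_m)=x^a(u+z_\sigma)^{\bar m}$ by the binomial theorem, we get
\[
\sigma(f)-f=\sum_{j=1}^{q-1}b_jz_\sigma^{\,j},\qquad\textrm{where }
b_j=\sum_m c_m\binom{\bar m}{j}f_{m-j}.
\]
The $b_j$ do not depend on $\sigma$. Since the Vandermonde matrix is
invertible, $f$ is invariant modulo $\m_P^n$ if and only if all $b_j$
lie in $\m_P^n$. The non-zero terms of $b_j$ have distinct valuations
$j-m$, so this means that
\begin{equation}\label{condition}
m-j\le-n\qquad\textrm{whenever }j\ge1\textrm{ and }
c_m\binom{\bar m}{j}\ne0\textrm{ in }k .
\end{equation}
If $q\mid m$, this imposes nothing on $c_m$. Otherwise let $p^l$, with
$l<s$, be the exact power of $p$ dividing $m$, and hence $\bar m$. In
$k[T]$ we have
\[
(1+T)^{\bar m}=(1+T^{p^l})^{\bar m/p^l}
=1+(\bar m/p^l)\,T^{p^l}+\dots,
\]
so the least $j\ge1$ with $\binom{\bar m}{j}\ne0$ is $p^l$. Thus
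(\ref{condition}) says that $c_m=0$ unless $m-p^l\le-n$. It follows
that the cokernel defining $h_P(n)$ has as a basis those $f_m$ for
which
\[
m-p^l\le-n<m,\qquad p^l\mid m,\qquad p^{l+1}\nmid m
\]
for some $l\in\{0,\dots,s-1\}$. For each $l$, the first two conditions
single out the integer $m=p^l(\lfloor-n/p^l\rfloor+1)$. As
$\lfloor-n/p^l\rfloor\equiv\nu_l$ modulo $p$, this integer satisfies
the third condition if and only if $\nu_l\ne p-1$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\begin{example}
Take $n=-2$, which is the value needed in Theorem~\ref{main} up to a
multiple of $q$, and let $s\ge2$. For $p>3$ the basis just found is
$u^3,u^p,u^{p^2},\dots,u^{p^{s-1}}$. For $p=3$ the first two members
of this list coincide, and for $p=2$ the member $u^p$ is zero in
$L/\m_P^{-2}$. This accounts for the loss of one dimension at these
primes.
\end{example}

\begin{rem}
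The tools in Lemma~\ref{local} have precedents in the theory of local
fields. Sen \cite{Sen} computed $H^1$ of the ring of integers in a
cyclic extension from a basis with one element of each valuation.
Le~Borgne \cite{LB} measures how far an element of a $p$-adic Kummer
tower is from being invariant by means of its expansion in powers of a
uniformizer. Monomial bases also underlie the Galois scaffolds of
Byott, Childs and Elder \cite[Section~4]{BCE}, who describe the ideals
of a weakly ramified extension over their associated orders in terms
of digits in base $p$. A Vandermonde matrix with unit determinant
occurs in Kawamoto's construction of normal integral bases in tame
extensions, see \cite[Section~2.3]{Jo}.
\end{rem}

Proposition~\ref{global} and Lemma~\ref{local} together compute
$\dim_kH^0(X,\Omega_X(D))_G$ for every $G$-invariant divisor $D$ of
positive degree. We record one instance.

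\begin{cor}\label{poly}
Let $w\ge2$. Let $\delta_j$ be the number of digits different from
$p-1$ among the lowest $\log_pe(P_j)$ digits of $2w-2$ in base $p$,
leading zeros included. Then
\[
\dim_kH^0(X,\Omega_X^{\otimes w})_G=(2w-1)(g_Y-1)+\sum_{j=1}^r
\left(2w-2-\left\lfloor\frac{2w-2}{e(P_j)}\right\rfloor+\delta_j\right).
\]
\end{cor}

\begin{proof}
Apply both statements to $D=(w-1)K_X$, whose coefficients are
$n_P=(w-1)(\kappa_Q+2)e(P)-(2w-2)$.
\end{proof}

\section{Appendix}\label{appendix}

For completeness we prove the formula for cyclic groups
\cite[Corollary~2.3]{KK}. The argument is due to K\"ock and Tait
\cite[Sections~2 and~7]{KT}. Here $\pi$ need not be weakly ramified.

\begin{prop}
If $G$ is cyclic, then
\[
\dim_kH^0(X,\Omega_X^{\otimes2})_G=3g_Y-3+\sum_{j=1}^r
\left\lfloor\frac{2d(P_j)}{e(P_j)}\right\rfloor .
\]
\end{prop}

\begin{proof}
Let $\sigma$ generate $G$ and put $V=H^0(X,\cO_X(2K_X))$. The cokernel
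$V_G$ and the kernel $V^G$ of $\sigma-1$ have the same dimension. We
have $V^G=V\cap F=H^0(Y,\cO_Y(E))$ with
$E=2K_Y+\sum_Q\lfloor 2d(P)/e(P)\rfloor[Q]$. From $d(P)\ge e(P)-1$ we
get $e(P)\lfloor 2d(P)/e(P)\rfloor\ge d(P)$, and hence
$\pi^*(E-K_Y)\ge K_X$. Thus $\deg E>2g_Y-2$, and the Riemann--Roch
theorem gives $\dim_kV^G=1-g_Y+\deg E$, which is the stated number.
\end{proof}

\end{document}
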